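\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\s}{{\bf S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Deleted Joins of Skeleta of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Nevo--Wagner generalization of the van Kampen--Flores Theorem. It applies to all triangulated spheres, piecewise linear or not.
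\end{abstract}

\section{Introduction and results}\label{sec:intro}

The basic example of a $d$-dimensional complex that needs $2d+1$ dimensions goes back to van Kampen~\cite{vK} and Flores~\cite{Fl}:

\begin{theorem}\label{thm:vKF}
There is no embedding of the complete $d$-dimensional complex on $2d+3$ vertices into $\s^{2d}$.
\end{theorem}

A \emph{missing $d$-face} of a simplicial complex is a set of $d+1$ vertices that is not a face, although all its proper subsets are. Nevo and Wagner~\cite[Theorem~1.2]{NW} extended Theorem~\ref{thm:vKF} to every complex obtained by adding a missing $d$-face to the $d$-skeleton of a piecewise linear (PL) $2d$-sphere. They conjectured that the same holds without the PL hypothesis~\cite[Conjecture~1.3]{NW}. The purpose of this note is to give a short proof of the following statement, which contains both their theorem and their conjecture.

\begin{theorem}\label{thm:main}
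Let $\Sp$ be a triangulated $2d$-sphere, let $M$ be a missing $d$-face of $\Sp$, and put $\K:=\Sp_{\le d}\cup\{M\}$. Then every continuous map $\|\K\|\to\s^{2d}$ identifies two points that lie in disjoint faces. In particular, $\K$ does not embed in $\s^{2d}$.
\end{theorem}

For $d=0$ this says that three points cannot be mapped injectively to two, so we assume $d\geq 1$ throughout.

Flores' proof of Theorem~\ref{thm:vKF} rests on the fact that the deleted join of the complex is a $(2d+1)$-sphere, to which the Borsuk--Ulam Theorem applies (see~\cite[Chapter~5]{Mat}). We show that enough of this fact survives for $\K$:

\begin{theorem}\label{thm:acyclic}
For $\K$ as in Theorem~\ref{thm:main}, the reduced $\Z_2$-homology of the deleted join of $\K$ vanishes in all degrees $i\le 2d$.
\end{theorem}

The idea is to ignore the symmetry of the deleted join and to change its two factors separately. Four such changes lead from a simplex to the deleted join of $\K$, and none of them creates homology in degrees $i\le 2d$. The tools are the exact sequence of a pair, Alexander duality and the Borsuk--Ulam Theorem.

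The proof in~\cite{NW} is an induction on bistellar moves, based on theorems of Pachner and Newman. It rebuilds, after each move, a cycle that detects van Kampen's obstruction, and it treats newly created missing faces by a linking number computation. None of this is needed here, and nonvanishing of the obstruction comes out as a by-product.

The individual ingredients of our argument are known. The closest earlier work is that of Hasui, Kishimoto, Takeda and Tsutaya~\cite{HKTT}, simplified by Karasev and Skopenkov~\cite{KS}, who derive acyclicity of deleted products from acyclicity of complements of faces. Lemma~\ref{lem:add} below is a version of their filtration argument (compare~\cite[Lemma~4]{KS}) for deleted joins with unequal factors; such joins are familiar from Bier spheres~\cite[Section~5.6]{Mat}. Alexander duality is applied to complements of faces in~\cite{HKTT}, and in a similar way in~\cite[Observation~5.1]{NW}. Building on~\cite{HKTT}, Kishimoto and Matsushita~\cite{KM} extended Theorem~\ref{thm:vKF} to the $d$-skeleta of certain complexes with no reduced homology up to degree $2d$. That condition fails for both $\Sp$ and $\Sp\cup\{M\}$. Our contribution is the sequence of inclusions~(\ref{eq:chain}), which uses the missing face to get around this.

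In a different direction, Adiprasito and Hakavuori~\cite{AH} recently connected van Kampen's obstruction with stresses and face rings, with applications to embeddability. We have not checked whether those applications include the non-PL case of Theorem~\ref{thm:main}, and we claim no priority for that statement.

Section~\ref{sec:background} recalls the standard material. Section~\ref{sec:warmup} proves the one lemma we need and illustrates it on odd-dimensional spheres. Theorems~\ref{thm:main} and~\ref{thm:acyclic} are proved in Section~\ref{sec:proof}. Section~\ref{sec:obstruction}, on which the proofs do not depend, deals with van Kampen's obstruction.

\section{Background}\label{sec:background}

Simplicial complexes are finite and contain the empty face. For a complex $\X$ we write $\|\X\|$ for its underlying space and $\X_{\le d}$ for its $d$-skeleton. For a vertex set $W$, the subcomplex $\X[W]$ consists of the faces contained in $W$, and $\X-W$ consists of the faces disjoint from $W$. A face $\sigma$ has $|\sigma|=\dim\sigma+1$ vertices.

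All coefficients are in $\Z_2$. We call $\X$ \emph{$k$-acyclic} if $\rH_i(\X)=0$ for all $i\le k$, and \emph{acyclic} if this holds for all $i$. Degree $-1$ is included, so $\{\emptyset\}$ is not acyclic.

\paragraph{Alexander duality.}
Let $\Sp$ be a triangulated $n$-sphere and let $W$ be a nonempty proper subset of its vertices. The complement of $\|\Sp[W]\|$ in $\|\Sp\|$ deformation retracts onto $\|\Sp-W\|$, by shrinking the barycentric coordinates in $W$ to zero. Hence Alexander duality~\cite[\S\S70--71]{Mun} reads
\begin{equation}\label{eq:duality}
\rH_i(\Sp-W)\cong\rH^{\,n-1-i}(\Sp[W]).
\end{equation}
No PL assumption is involved. In particular, \emph{$\Sp-\sigma$ is acyclic for every nonempty face $\sigma\in\Sp$}, because $\Sp[\sigma]$ is a simplex.

\paragraph{Deleted joins.}
The \emph{deleted join} of two complexes $\X$ and $\Y$, whose vertices lie in a common set $V$, is
$$\J(\X,\Y):=\{(\sigma,\tau):\ \sigma\in\X,\ \tau\in\Y,\ \sigma\cap\tau=\emptyset\}.$$
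Here $(\sigma,\tau)$ stands for the simplex $(\sigma\times\{1\})\cup(\tau\times\{2\})\subseteq V\times\{1,2\}$, and either entry may be empty. The points of this simplex are written $tx\oplus(1-t)y$, with $x\in\|\sigma\|$, $y\in\|\tau\|$ and $0\le t\le1$; a term with coefficient zero is omitted. The deleted join of a single complex $\K$ is $\J(\K,\K)$. It carries the involution $(\sigma,\tau)\mapsto(\tau,\sigma)$.

\paragraph{The Borsuk--Ulam Theorem.}
We use the following homological form, and include the usual transfer argument for completeness.

\begin{theorem}[see Walker~\cite{Wal}]\label{thm:BU}
Let $n\geq 0$ and let $\X$ be an $n$-acyclic complex with a simplicial involution $\nu$. Then there is no continuous map $F:\|\X\|\to\s^n$ with $F\circ\nu=-F$.
\end{theorem}

\begin{proof}
On the chains of any space with an involution $\nu$, put $\theta:=1+\nu$, so that $\theta\theta=0$ and $\theta\partial=\partial\theta$. Starting from a vertex $c_0$ of $\X$, choose singular chains $c_i$ with
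\begin{equation}\label{eq:ladder}
\partial c_i=\theta c_{i-1},\qquad 1\le i\le n+1.
\end{equation}
This is possible because each $\theta c_{i-1}$ is a reduced cycle of degree at most $n$. If $F$ exists, then the chains $a_i:=F(c_i)$ in $\s^n$ satisfy the same relations.

A double cover $p:E\to B$ has an exact transfer sequence
$$0\to C_*(B)\xrightarrow{\ \tr\ }C_*(E)\xrightarrow{\ p\ }C_*(B)\to0,$$
in which $\tr\circ\, p=\theta$ \cite[Section~2.B]{Hat}. For the cover $\s^n\to\R P^n$, the relations say that the $p(a_i)$ are cycles and that the connecting homomorphism takes $[p(a_i)]$ to $[p(a_{i-1})]$. Since $[p(a_0)]\ne0$, we get $[p(a_{n+1})]\neq0$. But $H_{n+1}(\R P^n)=0$.
\end{proof}

\section{Warm-up: Adding faces to one factor}\label{sec:warmup}

\begin{lemma}\label{lem:add}
Let $\X\subseteq\X'$ and $\Y$ be complexes, and suppose that $\Y-\sigma$ is $(k-|\sigma|)$-acyclic for every $\sigma\in\X'\setminus\X$. Then the map
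$$\rH_i(\J(\X,\Y))\longrightarrow\rH_i(\J(\X',\Y))$$
induced by inclusion is surjective for $i\le k$ and injective for $i\le k-1$. The same holds with the two factors interchanged.
\end{lemma}

\begin{proof}
Adding the faces in order of dimension, we may assume that $\X'=\X\cup\{\sigma\}$. The new simplices of the deleted join are the $(\sigma,\tau)$ with $\tau\in\Y-\sigma$, including $\tau=\emptyset$. Modulo $\J(\X,\Y)$, the boundary of $(\sigma,\tau)$ is $(\sigma,\partial\tau)$. So the relative chain complex is the augmented chain complex of $\Y-\sigma$, shifted up by $|\sigma|$, and
$$H_i\big(\J(\X',\Y),\J(\X,\Y)\big)\cong\rH_{i-|\sigma|}(\Y-\sigma)=0\qquad\text{for }i\le k.$$
Now apply the exact sequence of the pair.
\end{proof}

As an illustration, let $\Sp$ be a triangulated $(2d+1)$-sphere and consider
$$\Sp\cong\J(\Sp,\{\emptyset\})\ \subseteq\ \J(\Sp,\Sp_{\le d})\ \supseteq\ \J(\Sp_{\le d},\Sp_{\le d}).$$
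The lemma applies to both inclusions with $k=2d+1$. For the first, each $\Sp-\tau$ with $\tau\neq\emptyset$ is acyclic. For the second, $|\sigma|\ge d+2$ and $(\Sp-\sigma)_{\le d}$ is $(d-1)$-acyclic. Since $\Sp$ is $2d$-acyclic, so is the deleted join of $\Sp_{\le d}$. By the argument given below for Theorem~\ref{thm:main}, this recovers the result that $\Sp_{\le d}$ does not embed in $\s^{2d}$ \cite[Theorem~1.5]{NW}.

A $2d$-sphere is not $2d$-acyclic, so in that case we need another starting point. The missing face provides one.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:acyclic}}\label{sec:proof}

Let $\Sp$, $M$ and $\K$ be as in Theorem~\ref{thm:main}. Put $\Sp^+:=\Sp\cup\{M\}$, and let $2^M\subseteq\K$ be the complex of all subsets of $M$.

\begin{observation}\label{obs:complement}
The complex $\K-\sigma$ is $(d-1)$-acyclic for every nonempty $\sigma\in\Sp^+$.
\end{observation}

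\begin{proof}
The complex $\Sp[\sigma]$ is a simplex or, if $\sigma=M$, a $(d-1)$-sphere. By~(\ref{eq:duality}), $\rH_i(\Sp-\sigma)=0$ for $i\ne d$. We obtain $\K-\sigma$ from $\Sp-\sigma$ by passing to the $d$-skeleton and possibly adding the $d$-face $M$. Neither operation creates homology below degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Consider the inclusions
\begin{equation}\label{eq:chain}
\J(\{\emptyset\},2^M)\ \subseteq\ \J(\Sp,2^M)\ \subseteq\ \J(\Sp,\K)\ \subseteq\ \J(\Sp^+,\K)\ \supseteq\ \J(\K,\K).
\end{equation}
The first complex is a $d$-simplex, hence acyclic. We apply Lemma~\ref{lem:add} to each inclusion in turn, using surjectivity three times and then injectivity.

\smallskip\noindent\textbf{Step 1.}
No face $\sigma$ of $\Sp$ contains $M$. So $2^M-\sigma$ is always a nonempty simplex, and $\J(\Sp,2^M)$ is acyclic.

\smallskip\noindent\textbf{Step 2.}
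Every $\tau\in\K\setminus2^M$ is a nonempty face of $\Sp$. So $\Sp-\tau$ is acyclic by~(\ref{eq:duality}), and $\J(\Sp,\K)$ is acyclic.

\smallskip\noindent\textbf{Step 3.}
The only face in $\Sp^+\setminus\Sp$ is $M$. It has $d+1$ vertices, and $\K-M$ is $(d-1)$-acyclic by Observation~\ref{obs:complement}. So the lemma applies with $k=2d$, and $\J(\Sp^+,\K)$ is $2d$-acyclic.

\smallskip\noindent\textbf{Step 4.}
Every $\sigma\in\Sp^+\setminus\K$ has at least $d+2$ vertices, and $\K-\sigma$ is $(d-1)$-acyclic by Observation~\ref{obs:complement}. So the lemma applies with $k=2d+1$, and $\J(\K,\K)$ is $2d$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $\s^{2d}$ as the unit sphere in $\R^{2d+1}$, and let $f:\|\K\|\to\s^{2d}$ be continuous. The map
$$G:\|\J(\K,\K)\|\to\R^{2d+1},\qquad tx\oplus(1-t)y\ \longmapsto\ tf(x)-(1-t)f(y),$$
is continuous and changes sign under the involution. It has a zero, since otherwise $G/|G|$ would contradict Theorems~\ref{thm:acyclic} and~\ref{thm:BU}. At a zero, comparing lengths gives $t=\frac12$. Hence $f(x)=f(y)$, and $x$ and $y$ lie in disjoint faces of $\K$.
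\end{proof}

\begin{remark}
The assumption that $\Sp$ is a sphere entered only through~(\ref{eq:duality}). Both theorems therefore hold, with the same proof, for triangulated closed $2d$-manifolds with the $\Z_2$-homology of a sphere.
\end{remark}

\section{Relation to van Kampen's obstruction}\label{sec:obstruction}

Let $\D$ be the deleted product of $\K$, whose cells are the products $\sigma\times\tau$ of disjoint nonempty faces. Let $w$ be the first Stiefel--Whitney class of the double cover $p:\D\to\D/\Z_2$. The $\Z_2$-valued van Kampen obstruction of $\K$ is $w^{2d}$. For PL spheres, the proof in~\cite{NW} shows that this class is nonzero. That information is also contained in Theorem~\ref{thm:acyclic}.

\begin{proposition}
For $\K$ as in Theorem~\ref{thm:main}, we have $w^{2d}\neq0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:acyclic} there are simplicial chains $c_0,\dots,c_{2d+1}$ in $\J(\K,\K)$ that satisfy~(\ref{eq:ladder}), with $c_0$ a vertex. Define $q:C_{i+1}(\J(\K,\K))\to C_i(\D)$ by $q(\sigma,\tau)=\sigma\times\tau$ if both faces are nonempty, and $q(\sigma,\tau)=0$ otherwise. This map commutes with $\partial$ and with $\theta$. So the chains $e_i:=q(c_{i+1})$ satisfy $\partial e_i=\theta e_{i-1}$ for $1\le i\le2d$.

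The boundary of $c_1$ has exactly one vertex in each copy of $\K$. Thus an odd number of the edges of $c_1$ run between the two copies, and $e_0$ consists of an odd number of points. As in the proof of Theorem~\ref{thm:BU}, the $p(e_i)$ are cycles, and the connecting homomorphism takes $[p(e_i)]$ to $[p(e_{i-1})]$. The transfer sequence is the Gysin sequence of the cover, so this homomorphism is dual to multiplication by $w$ (see~\cite[\S12]{MS}). Therefore $\langle w^{2d},[p(e_{2d})]\rangle=\langle1,[p(e_0)]\rangle=1$.
\end{proof}

\end{document}
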